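# Which retracts of a free group satisfy Bergman's condition?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman asked whether a retract R of a free group F meets every finitely generated subgroup H in a retract of H. Snopce, Tanushevski and Zalesskii constructed counterexamples. We determine the retracts for which the answer is positive. In rank at least two they are exactly the free factors. Every other retract of rank at least two fails for some H of each sufficiently large rank, and also for a normal subgroup H with HR = F and F/H a finite alternating group. In rank one there are further positive cases, such as ⟨x²y³⟩, and we give a decidable necessary and sufficient criterion.

## 1. Introduction

Throughout, F is a free group of finite rank n ≥ 2. Call a subgroup R ≤ F **hereditary** if H∩R is a retract of H for every finitely generated H ≤ F. A hereditary subgroup is a retract (take H = F). Free factors are hereditary, by the Kurosh subgroup theorem. Bergman [Be] asked whether every retract is hereditary; this is also Problem 17.19 of the Kourovka Notebook.

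### Previous results

Snopce, Tanushevski and Zalesskii [STZ, Theorem A] proved the following.

* If R is a retract and H has rank two, then H∩R is a retract of H.
* For every m ≥ 3 and 1 ≤ k ≤ n−1, *there exist* a retract R of rank k and a subgroup H of rank m such that H∩R is not a retract of H.

Their counterexamples have the special form R = ⟨x[x,y]^j⟩ ∗ S. They also showed that a *cyclic* retract R meets a finite-index subgroup H in a retract if H is subnormal or if HR = F [STZ, Proposition 3.3].

Later work settled the accompanying questions about ranks. Antolín and Jaikin-Zapirain [AJ] proved that rk(H∩R) ≤ rk H for every retract R, and Jaikin-Zapirain [J] extended this to compressed subgroups. These results do not decide whether H∩R is a retract.

Free factors are known to be detected by finite quotients, by work of Puder–Parzanchevski [PP], Wilton [W2] and Garrido–Jaikin-Zapirain [GJ]; see also [JSZ]. A homological obstruction in a finite cover generally involves the intersections of H with all conjugates of R at once. Bergman's condition concerns a single intersection, and Theorem C(2) below shows that this difference matters. To my knowledge, the hereditary subgroups have not been determined before.

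### New results

Let d ≥ 2. Call H **d-bad** for R if some member of a free basis of H∩R lies in H^d[H,H]. In that case K = H∩R is not a retract of H, since a retraction would put a basis element of K in K^d[K,K].

**Theorem A.** *Let R ≤ F be any finitely generated subgroup of rank at least two that is not a free factor, and let d ≥ 2.*

1. *For every sufficiently large m there is a d-bad subgroup of rank m.*
2. *Suppose that R is not contained in [F,F], as is the case when R is a retract. Then for every sufficiently large prime N there is an epimorphism π: F → Alt(N) such that π(R) = Alt(N) and ker π is d-bad.*

So in rank at least two, "there exists a retract" in the theorem of [STZ] becomes "every retract other than a free factor". The price is that m must be large in terms of R. Proposition 3.2 shows that this is unavoidable.

**Corollary B.** *Let R ≤ F be finitely generated of rank at least two, and fix a prime p. The following are equivalent.*

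* *(a) R is a free factor of F.*
* *(b) R is hereditary.*
* *(c) H∩R is a retract of H for every finite-index normal subgroup H with HR = F.*
* *(d) H₁(H∩R; 𝔽_p) → H₁(H; 𝔽_p) is injective for every such H.*

Rank one behaves differently. A nontrivial cyclic subgroup ⟨w⟩ is a retract exactly when w is *visible*, meaning that φ(w) = 1 for some homomorphism φ: F → ℤ.

**Theorem C.** *Let w ∈ F be visible and cyclically reduced.*

1. *There is a necessary and sufficient combinatorial condition for ⟨w⟩ to be hereditary (Theorem 4.2), and it can be checked algorithmically.*
2. *Let w = x₁^{a₁}⋯x_n^{a_n}, with all a_i ≥ 2 and gcd(a₁,…,a_n) = 1. Then ⟨w⟩ is not a free factor, and it is hereditary if and only if min a_i = 2.*
3. *If every reduced word of length three occurs in the cyclic word w, then ⟨w⟩ is not hereditary.*

Ranks, visibility and the property of being a free factor can all be determined algorithmically [St, Ge]. Hence:

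**Corollary D.** *It is decidable whether a given finitely generated subgroup of F is hereditary.*

### Tools and credit

We use Stallings graphs [St], the theorems of Kurosh and M. Hall, and the following two results.

**Bourgain–Gamburd** [BG, Theorem 1]. *If a finite set generates a nonabelian free subgroup of SL₂(ℤ), there is h > 0 with the following property. For all large primes ℓ, in the corresponding Cayley graph of SL₂(𝔽_ℓ), at least h|U| edges leave every set U of at most half the vertices.*

**Jordan** [DM, §3.3]. *For each μ, a primitive permutation group of sufficiently large degree N that contains a nontrivial element moving at most μ points contains Alt(N).*

Lemma 2.1 is a form of Whitehead's cut-vertex argument for subgroups [Wh, Ge]. Building graphs from local pieces of Whitehead graphs follows [KW, W2]. Inserting a long path in order to apply Jordan's theorem follows [W1]. The use of K₃,₃ in §5 is related to Manning's nonplanarity obstruction [Ma]. The main new steps are the two arguments, in §3 and §4, that concentrate a homological relation on a single intersection.

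## 2. Cycles in the Whitehead graph

Fix a basis 𝒜 of F. In a *labelled graph*, each oriented edge ε has an origin ε⁻, a terminus ε⁺ and a label in 𝒜^±. The reverse edge ε̄ has the inverse label, and at most one edge with a given label leaves each vertex. A right F-set is a labelled graph with edges x → xa.

For labelled graphs Γ and X, let Γ_X be their fibre product. Its vertices are the pairs (x,u) ∈ V(X)×V(Γ). It has an edge (x,ε) from (x,ε⁻) to (xa,ε⁺) whenever ε has label a and the a-edge x → xa exists. Fundamental groups of its components are the corresponding intersections of subgroups [St].

Let R and d be as in Theorem A. Let Γ be the core graph of the conjugacy class of R, so that all valences are at least two. The theorem is invariant under Aut(F). We may therefore assume that Γ has the fewest edges among the core graphs of all automorphic images of R, and that R = π₁(Γ,u₀). For an F-set X, the components of Γ_X correspond to the R-orbits in X.

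For a ∈ 𝒜^±, let E_a be the set of oriented edges of Γ labelled a. Define a bipartite graph W with nodes V(Γ) ⊔ 𝒜^±. For each oriented edge ε of Γ it has one edge, joining ε⁻ to the label of ε.

**Lemma 2.1.** *For each a ∈ 𝒜^±, all neighbours of a lie in the component of W − a that contains a⁻¹.*

*Proof.* Suppose that a component C of W − a contains a neighbour of a but does not contain a⁻¹. For a node v of W, put g(v) = a if v ∈ C, and g(v) = 1 otherwise. The formula

α(b) = g(b) b g(b⁻¹)⁻¹  (b ∈ 𝒜^±)

defines a Whitehead automorphism fixing a.

Relabel each edge ε with label b by g(ε⁻)⁻¹ α(b) g(ε⁺). The closed paths at u₀ now read a conjugate of α(R).

If b ≠ a^{±1}, then in W − a the node ε⁻ is adjacent to b, and ε⁺ is adjacent to b⁻¹. So the new label is b. If b = a, then g(ε⁺) = 1. So the new label is 1 when ε⁻ ∈ C, and a otherwise. The label 1 does occur.

Contracting the edges labelled 1, folding and pruning gives a core graph for α(R) with fewer edges. This is a contradiction. ∎

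Put Λ = ℤ/d and Z = H₁(W;Λ). Concretely, Z consists of the Λ-valued functions z on the oriented edges of Γ such that

$$\sum_{\varepsilon^-=u}z(\varepsilon)=0\quad(u\in V(\Gamma)),\qquad \sum_{\varepsilon\in E_a}z(\varepsilon)=0\quad(a\in\mathcal A^{\pm}).\tag{2.1}$$

No relation between z(ε) and z(ε̄) is imposed. Let Z_a = H₁(W − a;Λ), the submodule of functions vanishing on E_a. Both Z and Z_a are finite free Λ-modules.

**Lemma 2.2.**

1. *Some z ∈ Z takes the value 1.*
2. *There is a linear right action of F on Z such that (za)(ε̄) = −z(ε) for all a ∈ 𝒜^± and ε ∈ E_a. In particular, Z_a·a = Z_{a⁻¹}.*
3. *If three distinct labels a, b, c leave a vertex u of Γ, then Z = Z_a + Z_b + Z_c.*

*Proof.* By Lemma 2.1, any two edges of W at the node a lie on a common simple cycle. So restriction maps Z onto the free module M_a of sum-zero functions on E_a. Hence Z ≅ Z_a ⊕ M_a.

(1) Suppose that every E_a has at most one element. Then the rose is obtained from Γ by identifying vertices and adding loops, so R is a free factor. Hence some E_a has at least two elements, and surjectivity onto M_a gives (1).

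(2) Let a ∈ 𝒜. Reversing edges and changing signs identifies M_a with M_{a⁻¹}. So Z_a and Z_{a⁻¹} are free of the same rank, and the identification lifts to an automorphism of Z. Let a act by this automorphism. The formula for a⁻¹ follows from the formula for a.

(3) Extend the three edges of W joining u to a, b, c to a spanning forest. A simple path in this forest cannot contain all of a, b, c, since it would then contain three edges at u. So each fundamental cycle avoids one of a, b, c. The fundamental cycles generate Z. ∎

A **decoration** of a finite labelled graph X is a map θ: V(X) → Z such that, for every vertex x and every a ∈ 𝒜^±:

* if the a-edge at x exists, then θ(xa)(ε̄) = −θ(x)(ε) for all ε ∈ E_a;
* if it does not exist, then θ(x) ∈ Z_a.

**Lemma 2.3.** *Suppose that X has a decoration θ, that some θ(x) takes the value 1, and that Γ_X is connected. Then H = π₁(X,x₀) is d-bad, for every vertex x₀.*

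*Proof.* By the decoration conditions, ζ(x,ε) = θ(x)(ε) defines a 1-chain on Γ_X. The first equation in (2.1) says that ζ is a cycle. The second says that its image in X is zero. Since Γ_X is connected, ζ lies in the kernel of

H₁(H∩R;Λ) → H₁(H;Λ).

It has additive order d, because one of its coefficients is 1.

Lift ζ to an integral class kv, with k ∈ ℤ and v primitive in H₁(H∩R;ℤ). Then k is prime to d, so v mod d also lies in the kernel. The map Aut(F_r) → GL_r(ℤ) is onto, so v is represented by a basis element of H∩R. This element lies in H^d[H,H]. ∎

The F-set Z is decorated by the identity map, but Γ_Z is disconnected. We now connect its components while keeping the decoration.

## 3. Proof of Theorem A

Embed F in SL₂(ℤ). For a prime ℓ, let Y_ℓ be the F-set SL₂(𝔽_ℓ) under right multiplication. Its girth tends to infinity with ℓ, because each nontrivial element of F survives modulo all large primes.

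**Lemma 3.1.** *Let Δ be a finite connected labelled graph of rank at least two, with all valences at least two, and let s ≥ 1. There is D such that the following holds for all large ℓ. If s edges of Y_ℓ are pairwise at distance greater than D, then Δ_{Y_ℓ} is connected after all edges lying over them are deleted.*

*Proof.* At most k = s|E(Δ)| edges are deleted. Choose a maximal tree T of Δ, with lifts T_y for y ∈ Y_ℓ. Collapsing these lifts turns Δ_{Y_ℓ} into the Cayley graph of SL₂(𝔽_ℓ) with respect to a basis of π₁Δ.

Suppose that the graph is disconnected after the deletion, and let U be a component with the fewest vertices. Let U′ be the set of y for which all vertices of T_y lie in U. Then |U′| ≤ |Y_ℓ|/2.

At most k lifts contain a deleted edge. Every other lift lies in U or is disjoint from U. So an edge of the Cayley graph leaving U′ either is deleted or ends in one of these at most k lifts. By the Bourgain–Gamburd theorem, |U′| is bounded. Hence U has at most M vertices, where M depends only on Δ, s and the embedding of F.

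For large ℓ, every ball of radius M+1 in Δ_{Y_ℓ} is a tree and maps injectively to Y_ℓ. So U is a tree. Since all valences were at least two, U meets at least two deleted edges. These lie over two distinct edges of Y_ℓ at distance at most M. Taking D = M gives a contradiction. ∎

### The construction

Fix a₀ ∈ 𝒜. If R is not contained in [F,F], choose a₀ so that some element of R has nonzero a₀-exponent sum. Also fix 1 ≠ g ∈ [R,R].

The components Δ₁,…,Δ_r of Γ_Z are finite covers of Γ, so Lemma 3.1 applies to each of them. In Y = Y_ℓ we mark the following edges:

* an a-edge starting at a vertex y_{a,c}, for each a ∈ 𝒜 and each c ∈ Z_a;
* two further a-edges, starting at y_a and y′_a, for each a ∈ 𝒜;
* one further a₀-edge, starting at y₀.

Their number does not depend on ℓ. Take ℓ large, and take the marked edges far enough apart that Lemma 3.1 applies to every Δ_i. We may also assume that some vertex y∗ is at distance greater than |g| from all marked edges and satisfies y∗g ≠ y∗. From now on ℓ is fixed.

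Let a ∈ 𝒜 act on Z×Y by the permutation

$$(z,y)a=\begin{cases}((z+c)a,\;ya)&\text{if }y=y_{a,c},\\ (za,\;ya)&\text{otherwise.}\end{cases}$$

For I ⊆ 𝒜, let X_I be the F-set obtained from this one by exchanging the termini of the a-edges at (0,y_a) and (0,y′_a), for each a ∈ I. These exchanges will only be used to adjust signs of permutations. Let e₀ be the a₀-edge from (0,y₀) to (0,y₀a₀), and put X_I⁻ = X_I − e₀.

The map θ(z,y) = z decorates both X_I and X_I⁻. Indeed, each c ∈ Z_a vanishes on E_a, and θ is zero at the ends of every exchanged or deleted edge. By Lemma 2.2(1), some value of θ takes the value 1.

**Claim.** *The graph Γ_{X_I⁻} is connected.*

*Proof.* Away from the edges lying over marked edges, this graph agrees with the disjoint union of the graphs (Δ_i)_Y. By Lemma 3.1, the component containing ((z,y),u) therefore depends only on the component of (z,u) in Γ_Z. Write (z,u) ∼ (z′,u′) if these two pairs give the same component of Γ_{X_I⁻}.

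Let a ∈ 𝒜 and ε ∈ E_a. The edges over the marked edge at y_{a,c} give

(z,ε⁻) ∼ ((z+c)a, ε⁺) for all z ∈ Z and c ∈ Z_a.

Comparing with the case c = 0 gives

(z,ε⁻) ∼ (z+c, ε⁻) and (za,ε⁺) ∼ (za+ca, ε⁺).

Recall that Z_a·a = Z_{a⁻¹}. Hence (z,u) ∼ (z+c,u) whenever c ∈ Z_b and b ∈ 𝒜^± is a label leaving u.

Since R has rank at least two, Γ has a vertex u of valence at least three. By Lemma 2.2(3), all the pairs (z,u) with z ∈ Z are equivalent. Every Δ_i contains such a pair. ∎

For N > |Z×Y|, define an F-set X_{I,N} with N points. Replace e₀ by a directed path of a₀-edges with N − |Z×Y| new vertices, and let the other basis letters fix the new vertices. Extending θ by zero gives a decoration of X_{I,N}.

### Proof of Theorem A(1)

By the Claim and Lemma 2.3, L = π₁(X_∅⁻) is d-bad. It is a free factor of π₁(X_{∅,N}), which has rank N(n−1)+1. So for every m ≥ rk L, the group L is a free factor of some subgroup L′ ≤ F of rank m.

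By the Kurosh theorem, L∩R is a free factor of L′∩R. A basis element of L∩R lying in L^d[L,L] therefore shows that L′ is d-bad. ∎

### Proof of Theorem A(2)

Let N be a large prime. Choose I so that every basis letter acts on X = X_{I,N} as an even permutation. This gives π: F → Alt(N).

We first show that Γ_X is connected. Let x be a new vertex and let u ∈ V(Γ). By the choice of a₀, there is a path in Γ starting at u whose a₀-exponent sum exceeds N. Its lift at (x,u) must leave the part of Γ_X over the new vertices. It then reaches Γ_{X_I⁻}, which is connected.

Thus π(R) is transitive. It is primitive because N is prime.

The element g moves (0,y∗). Its a₀-exponent sum is zero, so it fixes all but at most 2|g| of the new vertices. Hence π(g) is nontrivial and moves at most |Z×Y| + 2|g| points, a bound independent of N. For large N, Jordan's theorem gives π(R) = Alt(N).

Finally, regard Alt(N) as an F-set under right multiplication. Fix x₀ ∈ X and pull θ back along the equivariant surjection σ ↦ x₀σ. This gives a decorated F-set on which R is transitive and whose point stabilizer is ker π. By Lemma 2.3, ker π is d-bad. ∎

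### Proof of Corollary B

The Kurosh theorem gives (a) ⇒ (b), and (b) ⇒ (c) ⇒ (d) are immediate. Assume (d). Taking H = F shows that R is not contained in [F,F]. If R were not a free factor, Theorem A(2) with d = p would contradict (d). ∎

### The threshold must depend on R

For n ≥ 2 and all a_i ≥ 2, the word x₁^{a₁}⋯x_n^{a_n} is not primitive. Indeed, its usual Whitehead graph contains a Hamiltonian cycle, so it is connected and has no cut vertex [Wh].

**Proposition 3.2.** *For all m ≥ 1 and k ≥ 2 there are a finitely generated free group and a retract R of rank k, not a free factor, such that H∩R is a free factor of H whenever rk H ≤ m.*

*Proof.* Take the free group F on x₁,…,x_{m+1}, z₁,…,z_{k−1}. Put

w = x₁³x₂²⋯x_{m+1}² and R = ⟨w, z₁,…,z_{k−1}⟩.

The word w is visible but not primitive. So R is a retract but not a free factor.

Suppose that rk H ≤ m. Then for some i, the Stallings graph of H has no circle labelled by a power of x_i. So H meets every conjugate of ⟨x_i⟩ trivially.

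Let a be the exponent of x_i in w, and let F′ be generated by x_i^a and the other basis letters. Then F is the amalgam of F′ and ⟨x_i⟩ over ⟨x_i^a⟩. The group H acts on the Bass–Serre tree with trivial edge stabilizers, so H∩F′ is a free factor of H. Since R is a free factor of F′, the group H∩R is a free factor of H∩F′. ∎

## 4. Cyclic retracts: the criterion

Let w be cyclically reduced and visible, and fix φ: F → ℤ with φ(w) = 1. Then w is neither a proper power nor conjugate to w⁻¹. Now Γ denotes the circle that reads w from u₀. No minimality is assumed.

For a finite F-set X and x ∈ X, let [x] be the integral 1-chain of the path that reads w from x. For a prime p, a **p-null pair** (X,A) consists of a finite F-set X and a nonempty w-invariant subset A with

$$\sum_{x\in A}[x]\equiv0\pmod p .$$

Such a pair can exist only if p ≤ |w|. Indeed, each coefficient of the sum has absolute value at most |w|. The sum is nonzero over ℤ, since it projects to |A| times the class of w in the abelianization of F.

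**Lemma 4.1.** *The subgroup ⟨w⟩ is not hereditary if and only if, for some prime p, there is a p-null pair in which A is a single w-orbit.*

*Proof.* Suppose that H is finitely generated and H∩⟨w⟩ = ⟨w^m⟩ is not a retract of H. Then m ≠ 0 and w^m is not visible in H. So w^m ∈ H^p[H,H] for some prime p. By M. Hall's theorem, H is a free factor of a finite-index subgroup H′. Free factors are closed under taking roots, so H′∩⟨w⟩ = ⟨w^m⟩. Let X be the set of right cosets of H′, and let A be the w-orbit of the trivial coset.

Conversely, given such a pair, the stabilizer of a point of A is p-bad. ∎

### Types and regluing

Given (X,A), let P ⊆ Γ_X be the union of the circles meeting A×{u₀}. Direct these circles along w. They correspond to the w-orbits in A.

The **type** of a vertex x is σ(x) = {u ∈ V(Γ) : (x,u) ∈ P}. For σ ⊆ V(Γ) and a ∈ 𝒜, put

out_a(σ) = {ε ∈ E_a : ε⁻ ∈ σ} and in_a(σ) = {ε ∈ E_a : ε⁺ ∈ σ}.

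Then

$$\operatorname{out}_a\sigma(x)=\operatorname{in}_a\sigma(xa).\tag{4.1}$$

This set, together with the letter a, is the **type** of the edge x → xa. It lists the edges of P lying over that edge. Conversely, every assignment of vertex types satisfying (4.1) defines a union of circles in Γ_X.

The coefficient in ∑[x] of an edge of type S is the number of members of S that w traverses forwards, minus the number it traverses backwards. Call σ **admissible** if this number is 0 mod p for all the sets out_a(σ) and in_a(σ). A pair is p-null exactly when all its vertex types are admissible.

A **regluing** permutes the termini of edges of the same type. It preserves (4.1), so it takes p-null pairs to p-null pairs. A **swap** is a regluing of two edges. Swapping two edges of type S composes the successor permutation on the vertices of P with |S| transpositions. It therefore changes the number of circles by |S| modulo 2.

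Form a graph whose nodes are the pairs (S,ε), where S is an edge type that occurs and ε ∈ S. Each edge of P determines such a node. Join the nodes determined by any two consecutive edges of P. Call (X,A) **linked** if this graph is connected. The graph depends only on the *set* of vertex types that occur.

**Theorem 4.2.** *The subgroup ⟨w⟩ is not hereditary if and only if, for some prime p ≤ |w|, there is a linked p-null pair (X,A) such that A has an odd number of w-orbits.*

*Proof.* A pair with a single orbit is linked, so Lemma 4.1 gives necessity. For sufficiency, let (X₀,A₀) be linked, with an odd number of orbits. We construct a p-null pair with one orbit.

**Step 1: passing to lines.** Only finitely many nonempty subwords v of powers of w satisfy φ(v) = 0. Choose a finite quotient Q of F in which they are all nontrivial. Put X₁ = X₀×Q and A₁ = A₀×Q. This pair has the same vertex types as (X₀,A₀).

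Let (X,A) be the disjoint union of (X₀,A₀) and six copies of (X₁,A₁). Thus

A = A₀ ⊔ (A₁×{1,…,6}),

and A still has an odd number of orbits.

Let F act on X×ℤ by (x,i)f = (xf, i+φ(f)), and pull back the types. The preimage of P is a union of directed lines L_x, indexed by x ∈ A, where L_x passes through the points (xw^i,i).

By the choice of Q, each line over X₁ maps injectively to X₁×ℤ. Moreover, two distinct such lines have different edge sets in X₁×ℤ. Otherwise they would traverse the same simple bi-infinite path. They would do so in the same direction, since the ℤ-coordinate tends to +∞ along both. Their parametrizations would then differ by a period of the bi-infinite word ⋯www⋯. Since w is not a proper power, this period is a multiple of |w|, and the lines coincide.

**Step 2: a permutation group.** Call a regluing of finitely many edges of X×ℤ *tame* if it creates no circles out of the lines. A tame regluing connects the negative end of each L_x to the positive end of some L_{xγ}. This defines γ ∈ Sym(A). Let G be the set of all permutations obtained in this way.

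Let M be the order of w on X. Translation by M in the ℤ-coordinate preserves every line. Performing one tame regluing, together with a translate of another by a large multiple of M, composes their permutations. So G is a subgroup of Sym(A).

**Step 3: G contains Alt({x}×{1,…,6}) for each x ∈ A₁.** Take an edge e of X₁×ℤ and ρ ∈ Alt(6). Reglue the six copies of e according to ρ. Each line crosses these edges at most once, so the regluing is tame. The resulting permutation acts as ρ^{±1} on {x}×{1,…,6} if L_x crosses e, and it fixes all other points.

These permutations generate a subgroup of Alt(6)^{A₁} that projects onto each factor. Given two distinct lines, some edge is crossed by exactly one of them. By Goursat's lemma, the subgroup therefore projects onto each product of two factors. Since Alt(6) is perfect, iterated commutators show that it is the whole product.

**Step 4: G contains Alt(A).** Consider the equivalence relation on A generated by "both points are moved by one 3-cycle in G". The group G permutes the classes, and it contains the alternating group of each class. By Step 3, each set {x}×{1,…,6} lies in one class. We show that there is only one class.

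Suppose that x, x′ ∈ A₁ have lines passing through the same node (S,ε), over edges e and e′ of X₁×ℤ. Swap e in copy 1 with e′ in copy 2. Each line is cut at most once, so this swap is tame. Its permutation exchanges (x,1) and (x′,2). It fixes (x,3), so it preserves the class of (x,1). Hence (x,1) and (x′,2) are equivalent. Since the pair is linked, all of A₁×{1,…,6} lies in one class Ω.

Now let x ∈ A₀. Swap an edge crossed by L_x with an edge of the same type in copy 1. Any strand that enters copy 1 through the swap then runs to +∞, because each line of that copy is cut at most once. So the swap is tame, and its permutation sends x into Ω. It fixes copy 3, so it preserves Ω. Hence x ∈ Ω, and Ω = A.

**Step 5: closing up.** The permutation w|_A has an odd number of cycles, so it has the same sign as a full cycle on A. Choose γ ∈ Alt(A) such that γ·w|_A is a full cycle, and realize γ by a tame regluing.

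Perform the same regluing on X×ℤ/K, where K is large and K ≡ 1 mod M. With the subset A×ℤ/K, the result is a p-null pair. Going once around ℤ/K permutes the lines by γ·w^K|_A = γ·w|_A. By tameness, no circle stays inside the reglued region. So there is exactly one circle, and Lemma 4.1 applies. ∎

### Proof of Theorem C(1)

Fix a prime p ≤ |w|, and for the moment allow A to be empty. Consider vectors (n_σ) of nonnegative integers indexed by the admissible types. By (4.1), such a vector counts the vertices of a p-null pair exactly when

$$\sum_{\operatorname{out}_a\sigma=S}n_\sigma=\sum_{\operatorname{in}_a\sigma=S}n_\sigma\qquad\text{for all }a\in\mathcal A,\ S\subseteq E_a.\tag{4.2}$$

Two pairs with the same vector differ by a regluing. The monoid of solutions of (4.2) has a computable finite generating set (a Hilbert basis). Realize the generators by pairs B₁,…,B_r.

Suppose that a linked pair with an odd number of circles exists. It is a regluing of a disjoint union containing k_i copies of each B_i. There are two cases.

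* All its edge types have even size. Then regluing preserves the parity of the number of circles. Replacing each nonzero k_i by whichever of 1 and 2 has the same parity gives another linked pair with an odd number of circles.
* Some edge type has odd size. Replace each nonzero k_i by 2, and swap two copies of an edge of that type. Again we obtain a linked pair with an odd number of circles.

So it suffices to inspect the finitely many regluings of unions that use each B_i at most twice. ∎

## 5. Cyclic retracts: explicit cases

### Proof of Theorem C(2)

We noted in §3 that w is not primitive.

**Suppose that min a_i = 2.** Let (X,A) be a p-null pair. We show that A is not a single orbit.

Put A₀ = A and A_i = A_{i−1}x_i^{a_i}. The sum of the paths reading x_i^{a_i} from the points of A_{i−1} vanishes mod p. Its boundary is the difference of the indicator functions of A_i and A_{i−1}. Hence A_i = A_{i−1}, so each x_i^{a_i} preserves A.

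These paths traverse each x_i-edge at most a_i times, always forwards, and they traverse at least one such edge. So p ≤ a_i for every i, which forces p = 2. Their total length a_i|A| is then even. Some a_i is odd, so |A| is even.

Consider a cycle of x_i on X of length L, and put c = gcd(L,a_i). Its intersection with A consists of j orbits of x_i^{a_i}, for some j, each of length L/c. The closed path given by each orbit winds a_i/c times around the cycle. Hence j·a_i/c is even.

If j is odd, then a_i/c is even, so L/c is odd. In every case, j(L/c − 1) is even. Thus each x_i^{a_i} is an even permutation of A, and so is w.

An even permutation of a set of even size is not a full cycle. By Lemma 4.1, ⟨w⟩ is hereditary.

**Suppose that all a_i ≥ 3.** On A = (ℤ/3)², define

(s,t)ρ₁ = (s+1, t) and (s,t)ρ₂ = (s, t+c_s), where (c₀,c₁,c₂) = (1,1,2).

Put ρ_i = 1 for i ≥ 3. The permutation (ρ₁ρ₂)³ sends (s,t) to (s,t+1), so ρ₁⋯ρ_n is a 9-cycle.

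The cycles of each ρ_i can be grouped into triples of equal length l ∈ {1,3}. For each triple, add new points to form an x_i-cycle of length l·a_i. Place the three given cycles in three residue classes mod a_i, in such a way that x_i^{a_i} acts on them as ρ_i. Let x_i fix all remaining points.

The paths reading w from A traverse every edge of these cycles exactly three times, and they traverse no other edge. This gives a 3-null pair with one orbit. By Lemma 4.1, ⟨w⟩ is not hereditary. ∎

### Proof of Theorem C(3)

Take p = 2. Let Wh be the usual Whitehead graph of w. Its nodes are the letters in 𝒜^±, and each u ∈ V(Γ) is an edge joining the two labels that leave u. The admissible types are the edge sets of Wh in which all degrees are even.

By hypothesis, any two nodes of Wh are adjacent. So for each node a, restriction is a linear surjection from the admissible types onto the even sets of edges at a. Hence the vector with all n_σ = 1 satisfies (4.2). Let X∗ be a pair realizing this vector.

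**Every 2-null pair containing all admissible types is linked.** Let ε_i be the successive edges of Γ along w, with labels a_i ∈ 𝒜^± and cyclic indices. In edge types, we identify an edge with its reverse. For each i, choose the middle edge κ_i of an occurrence of a reduced word b a_i c with b ≠ a_{i−1} and c ≠ a_{i+1}.

Take a node (S,ε_i), and orient the edges of S so that they read a_i. Let σ be the set of their termini. Let S′ be the set of edges that start in σ and read a_{i+1}; it contains ε_{i+1}. If |S′| is odd, add κ_{i+1} to S′ and add its origin to σ.

Now σ has even degree at the nodes a_i⁻¹ and a_{i+1}. Pair up its nodes of odd degree, and add an edge of Wh joining each pair. The result is an admissible type, and it joins the node (S,ε_i) to the node (S′,ε_{i+1}).

Iterate this step. An added edge κ_j has no continuation at the next step. No original edge other than ε_i can be continued forever, since w is neither a proper power nor conjugate to w⁻¹. So we eventually reach a node ({ε_j,κ_j},ε_j). The same step joins all nodes of this form in a cycle. This proves that the pair is linked.

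**Both parities occur.** Fix a ∈ 𝒜. Choose three distinct letters b₁, b₂, b₃ and three distinct letters c₁, c₂, c₃, all different from a⁻¹. Let ε_{ij} be the middle edge of an occurrence of b_i a c_j in the cyclic word w. For ρ ∈ Sym(3), put

S_ρ = {ε_{ij} : j ≠ ρ(i)}.

Let D_ρ be the piece consisting of one a-edge, its two endpoints, and their remaining half-edges. Give its origin the type {ε⁻ : ε ∈ S_ρ} and its terminus the type {ε⁺ : ε ∈ S_ρ}. Both types are admissible, since their nonzero degrees are 6, 2, 2, 2.

The piece D_ρ has three outer half-edges of nonempty type at each endpoint. On each side, these three types are indexed by the pairs (i,ρ(i)). Every pair (i,j) occurs once among the three even permutations and once among the three odd permutations. So the three even pieces and the three odd pieces have the same collection of outer half-edge types.

Take seven copies of X∗. By regluing six of them, we obtain a pair that contains the three even pieces on six distinct vertices. Replace these pieces by the three odd pieces. The result is another 2-null pair. Both pairs contain the seventh copy of X∗, so both are linked.

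Each ε_{ij} occurs in two even pieces and in two odd pieces. The two even pieces match the two half-edges through which it enters with the two through which it leaves. The two odd pieces give the other matching. For example, when i = j = 1, the pairs (ρ(1),ρ⁻¹(1)) are (2,3) and (3,2) for the even pieces, and (2,2) and (3,3) for the odd pieces.

The replacement therefore composes the successor permutation of P with nine transpositions. So one of the two pairs has an odd number of circles. By Theorem 4.2, ⟨w⟩ is not hereditary. ∎
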